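# Exact transition line of a frustrated regular network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising antiferromagnet on a random bipartite network of degree three in which a fraction of the nodes is replaced by triangles. Its transition temperature $T_x$ has been estimated by simulation. Here $T_x$ is found exactly, with proof, for every value of the clustering coefficient $C$. Just below $T_x$ the system has Néel order if $C<C_*\approx0.1859$. For $C_*<C<9/34$ it is a spin glass: the Edwards–Anderson parameter is positive and all sublattice magnetizations vanish. For $C\ge 9/34$ there is no transition at any positive temperature. The free energy is obtained in closed form in the whole paramagnetic phase.

*PACS numbers: 75.10.Nr, 75.30.Kz, 64.60.aq*

*Keywords: spin glass, Néel order, clustering, random networks, exact results*

## 1 Introduction

Most theory of magnetism on random networks assumes that short loops are rare. Clustering violates this assumption. In an antiferromagnet it also creates frustration, so it can change both the ordering temperature and the kind of order.

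Mańka-Krasoń and Kułakowski [1] isolated this effect in a network of constant degree three. They estimated $T_x(C)$ by Monte Carlo simulation and compared it with the Bethe approximation. Their data suggested a spin glass for $C>0.1$, but they left the nature of that phase open.

Belief propagation has since been extended to networks built of small motifs and applied to the ferromagnet [2]. On the rigorous side, the high-temperature region is known for symmetric random couplings [3]. The closest result is that of Coja-Oghlan, Loick, Mezei and Sorkin [4], who located the transition of the antiferromagnet on an ordinary random regular graph. Zero-freeness up to that point was proved recently [5].

These theorems do not cover the network of [1], where a Néel instability competes with a glassy one. For biased random bonds, the two corresponding stability conditions are familiar from mean-field theory [6], and they were analysed on a tree with independent boundary spins [7]. On a finite network they are only a prediction. They do not exclude an earlier discontinuous transition, and they do not say whether the glass carries a magnetization. We settle both questions. The main new tool is Lemma 4, which controls odd correlations inside the glass phase without gauge symmetry or any assumption about replica symmetry breaking.

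Section 2 contains the model, the theorem and its proof. Section 3 compares the result with the simulations and with the Bethe approximation.

## 2 Method and results

Take $n$ left and $n$ right nodes with three half-links each, and match the left half-links to the right ones uniformly at random. We call this graph the backbone. Each node is independently replaced by a triangle with probability $p$, one corner for each link. Otherwise it stays single. The network has $N\simeq2n(1+2p)$ sites, and $C=p/(1+2p)$. The energy is $\sum_{\langle ij\rangle}s_is_j$ with $s_i=\pm1$, and $\beta=1/T$.

Let $\langle\cdot\rangle$ be the thermal average and $\mathbb E$ the average over networks. The free energy and the equilibrium Edwards–Anderson parameter are

$$f_n=-T\,\mathbb E\frac{\ln Z}{N},\qquad q_n=\mathbb E\frac1{N^2}\sum_{i,j}\langle s_is_j\rangle^2 .$$

Let $\bar s_v$ be the mean of the spins at backbone node $v$. The four *sublattice magnetizations* are the sums $n^{-1}\sum\bar s_v$ over the single nodes, or the triangles, of one side. The Néel parameter is $M=(2n)^{-1}\sum_v\pm\bar s_v$, with opposite signs on the two sides.

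Put

$$t=\tanh\beta,\quad g=\frac{t}{1+t+t^2},\quad a=t(1-p-pg),\quad b=t^2(1-p+pg^2).$$

The conditions $2a>1$ and $2b>1$ are equivalent to $p<p_A(t)$ and $p<p_G(t)$, where

$$p_A=\frac{(2t-1)(1+t+t^2)}{2t(1+t)^2},\qquad p_G=\frac{(2t^2-1)(1+t+t^2)^2}{2t^2(1+t)^2(1+t^2)} .$$

Each condition persists on cooling, because $0<d(tg)/dt<1$ and $2a>1$ forces $p<1/2$. At $t=1$ we have $p_A=3/8$ and $p_G=9/16$, and the latter corresponds to $C=9/34$. For $C<9/34$ define $T_x$ by

$$\frac{C}{1-2C}=\max\{p_A(t),p_G(t)\},\qquad t=\tanh\frac1{T_x}.\tag{1}$$

For $C\ge9/34$ put $T_x=0$. The difference $p_G-p_A$ has the sign of $3t^3-t^2-1$. The two branches therefore meet once, at $t_*\approx0.8241$, which gives $C_*\approx0.1859$ and $T_*\approx0.855$. Finally let

$$-\beta f_0=(1-2C)\Big(\ln2+\tfrac32\ln\cosh\beta\Big)+C\ln\big(3e^{\beta}+e^{-3\beta}\big).\tag{2}$$

**Theorem.** *Let $0\le C\le1/3$, $T>0$ and $n\to\infty$.*

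*(i) If $T\ge T_x$, then $f_n\to f_0$ and $q_n\to0$.*

*(ii) If $T<T_x$, then $\liminf q_n>0$. The transition is continuous: $\limsup_n q_n\to0$ as $T\uparrow T_x$.*

*(iii) If $2a>1\ge2b$, then $\limsup f_n<f_0$ and $\liminf\mathbb E\langle M^2\rangle>0$. For $C<C_*$ this covers an interval of temperatures just below $T_x$.*

*(iv) If $2b>1\ge2a$, then $\liminf f_n>f_0$. For $C_*<C<9/34$ there is an interval of temperatures just below $T_x$ in which, moreover, all four sublattice magnetizations tend to zero in probability.*

For the values of $C$ used in [1], Eq. (1) gives:

| $C$ | 0 | 0.08 | 0.14 | 0.18 | 0.25 | 0.29, 0.33 |
|---|---|---|---|---|---|---|
| $T_x$ | 1.820 | 1.542 | 1.228 | 0.915 | 0.550 | 0 |
| order just below $T_x$ | Néel | Néel | Néel | Néel | glass | none |

In the proof, $K$ and $c$ are positive constants, locally uniform in $t$, which may change from line to line. "W.h.p." means with probability tending to one. Distances between laws are in total variation.

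### Spins on the links

We use the decoration and star–triangle transformations [8]. Reverse all spins on the right side, so that the backbone links become ferromagnetic. On each of them insert a spin $\eta$ by writing

$$1+tss'=\tfrac12\sum_{\eta=\pm1}(1+\sqrt t\,s\eta)(1+\sqrt t\,s'\eta).$$

Two spins of an isolated triangle have correlation $-g$. Summing over the original spins gives

$$Z=(\cosh\beta)^{3n}\,2^{2n}(3e^\beta+e^{-3\beta})^{n_\triangle}\,Y,\qquad Y=2^{-3n}\sum_\eta\prod_v\psi_{x_v},$$

$$\psi_x(\eta_1,\eta_2,\eta_3)=1+x(\eta_1\eta_2+\eta_1\eta_3+\eta_2\eta_3).$$

Here $n_\triangle$ is the number of triangles. The *mark* $x_v$ equals $t$ for a single node and $-tg$ for a triangle. Thus $\mathbb Ex=a$, $\mathbb Ex^2=b$ and $c\le\psi_x<4$. The prefactor of $Y$ gives $f_0$, so

$$f_n-f_0=-T(1-2C)\frac{\mathbb E\ln Y}{2n}+o(1).$$

The *weight* of a set of configurations will mean its contribution to $Y$.

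Given $s$, the link spins are independent, with means $\sqrt t(s_i+s_j)/(1+t)$. Hence

$$m:=\frac1{3n}\sum_e\eta_e=\frac{2\sqrt t}{1+t}M+o(1)\tag{3}$$

in probability. Given $\eta$, the spins at different nodes are independent, and their means are odd functions of the three adjacent link spins.

Changing one mark, or exchanging the right ends of two links, changes $\ln Y$ by a bounded amount. By Azuma's inequality, deviations of order $n$ from its mean are exponentially unlikely. The same holds with a constraint on $m$, and with the perturbations used below.

### Two moments

For $k=1,2$ let $\nu_k$ be the law of a random mark $x$ together with $k$ triples of spins drawn independently from $\psi_x/8$. For $k$ configurations on the backbone, let $\nu^L,\nu^R$ be the corresponding empirical laws on the two sides, and let $\pi$ be the empirical law on the links.

A labelling of the half-links agrees with the random matching with probability $e^{-3nH(\pi)+o(n)}$, where $H$ is the entropy. Counting labellings shows that configurations with given empirical laws have mean weight $e^{n\Gamma+o(n)}$, with

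$$\Gamma=3D(\pi\|\mathrm{uniform})-D(\nu^L\|\nu_k)-D(\nu^R\|\nu_k).\tag{4}$$

Here $D$ is relative entropy. Write $I(r)$ for the relative entropy of a spin of mean $r$ with respect to a fair spin.

**Lemma 1.** *(a) The configurations with $|m|\le\delta$ have mean weight at most $e^{3nI(\delta)+o(n)}$. If $2a\le1$, those with $|m|\ge\delta$ have exponentially small mean weight.*

*(b) Let $2b\le1$. W.h.p. the balanced configurations, those with $|\sum\eta_e|\le1$, have weight at least $e^{-o(n)}$. For each $\varepsilon>0$ there is $\delta>0$ such that the pairs with $|m|,|m'|\le\delta$, and with $\nu^L$ or $\nu^R$ farther than $\varepsilon^2$ from $\nu_2$, have mean weight at most $e^{-\delta n}$.*

*Proof.* Let $\rho$ be a law on triples $\tau\in\{\pm1\}^3$ whose average spin has mean $r=2z/(1+z^2)$, $|z|\le1$. The Gibbs variational inequality with test function $(\operatorname{artanh}z)\sum\tau_i$ gives

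$$D(\rho\|\psi_y/8)\ge\tfrac32I(r)+\ln\frac{(1+z^2)^{3/2}}{1+3yz^2}.\tag{5}$$

The case $|z|=1$ follows by continuity. For $y\le1/2$ the last term is positive unless $r=0$.

For one configuration, $\Gamma\le3I(m)$. If we forget the marks, $\nu_1$ becomes $\psi_a/8$, and (5) gives the rest of (a).

For a pair with $m=m'=0$ and overlap $r$, we have $D(\pi\|\mathrm{uniform})=I(r)$. Under $\nu_2$ the products $\tau_i=\eta_i\eta_i'$ have law $\psi_b/8$. So (5) gives $\Gamma\le0$. Equality requires $r=0$ and then, by (4), $\nu^L=\nu^R=\nu_2$. Continuity and compactness give the last claim of (b).

The balanced weight has mean $e^{o(n)}$ by (4), and its second moment is at most $e^{o(n)}$. The Paley–Zygmund inequality and concentration give the lower bound. ∎

Call the Gibbs measure *$\varepsilon$-good* if w.h.p., outside a Gibbs probability $e^{-cn}$, two independent samples have both $\nu^L$ and $\nu^R$ within $\varepsilon^2$ of $\nu_2$. Up to $o(1)$, the overlap of the original spins is a linear function of $(\nu^L,\nu^R)$ that vanishes at $(\nu_2,\nu_2)$. Goodness therefore implies $\limsup q_n\le K\varepsilon$.

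For $T\ge T_x$, Lemma 1 shows that $Y=e^{o(n)}$ and that the measure is $\varepsilon$-good for every $\varepsilon$. This proves (i).

For fixed $\varepsilon$, the exponential bounds survive if all log-weights are changed by at most a small multiple of $n$. So $\varepsilon$-goodness persists slightly below $T_x$, also in a weak field. This proves the continuity statement in (ii).

### Cavities

The next construction adapts the cavity and pinning methods of [9–11]. Let $\omega\to\infty$ with $\omega\le n^{1/4}$. Draw $d_1,d_2,d_3$ independently and uniformly from $\{\omega+1,\dots,2\omega\}$. Take $n+d_1$ left and $n+d_2$ right marked nodes, and join $3n-d_3$ pairs of half-links uniformly at random. The unmatched half-links, called *cavities*, carry spins of their own. Each side has between $4\omega$ and $8\omega$ of them.

Deleting the extra nodes and completing the matching at random gives the original backbone. The two systems thus differ at $O(\omega)$ nodes, and their weights differ by factors $e^{O(\omega)}$. Free energies per node and exponential estimates pass from one to the other.

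Choose $j$ uniformly in $\{1,\dots,\omega\}$ and select $j$ cavities at random on each side. A *state* $\alpha$ is an assignment of their spins, and $G(\alpha)$ is its Gibbs probability. We write $G(F)=\sum_\alpha G(\alpha)F(\alpha)$. States with $G(\alpha)<8^{-\omega}$ have total probability $o(1)$, so exponential estimates also survive conditioning on a typical state.

From now on "cavity" means an unselected one. Let $\xi_i(\alpha)$ be the mean spin of cavity $i$ in state $\alpha$. The symbol $\operatorname{av}$ denotes the average over the cavities of one side.

Given $\alpha$, any fixed number $k+1$ of random cavity spins are independent, up to an error $o(1)$ in mean. Indeed, let $H_j$ be the mean conditional entropy of one of them. Its conditional mutual information with the other $k$ is at most $H_j-H_{j+k}$, and the average of this over $j$ is at most $k\ln2/\omega$.

We use two moves, and their mirror images:

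- **(A)** Attach a new left node to two random right cavities. Its third half-link becomes a cavity, with spin $\sigma$.
- **(B)** Attach a new left node to three random right cavities.

Undoing a move shifts the $d_i$ by bounded amounts and leaves a uniform matching. Hence, up to $o(1)$, the new system has the same law as the old one. Within it, the new cavity in (A), or the new node in (B), is a uniformly random one.

We allow a perturbation of the weights, provided that a move multiplies them by $\tilde\psi=\psi_xe^{\rho}$, up to $o(1)$ in mean. Here $\rho$ depends only on the type of move and on the side, mark and spins of the new node, and $|\rho|\le h$. Extend functions of spins multilinearly. By conditional independence, the new laws are

$$\text{(A)}\quad G'(\alpha,\sigma)\propto G(\alpha)\,\tilde\psi(\xi_1(\alpha),\xi_2(\alpha),\sigma),\tag{6}$$

$$\text{(B)}\quad G'(\alpha,\eta)\propto G(\alpha)\,\tilde\psi(\eta)\prod_{i=1}^3\big(1+\eta_i\xi_i(\alpha)\big),\tag{7}$$

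and the function $\xi$ of any other random cavity is unchanged. These statements hold up to $o(1)$ in mean.

### Beyond the line $2b=1$

The *free process* lives on the infinite cubic tree with independent marks. One link gets a fair spin. Moving outwards, the two further spins at each node are drawn with probability $\psi_x/4$. Call a configuration *$(\ell,\kappa)$-free* if the empirical law of the marks and spins in the depth-$\ell$ neighbourhoods of its links is within $\kappa$ of this process.

**Lemma 2.** *If $2b>1$, there are $\ell$ and $\kappa>0$ such that w.h.p. the backbone has no $(\ell,\kappa)$-free configuration.*

*Proof.* We use the Kesten–Stigum estimator with a few revealed spins [12]. Fix $\delta>0$ with $\Lambda=2b(1-\delta)>1$. Independently *hide* each link with probability $\delta$, and *reveal* each remaining link with probability $\epsilon$.

Let $e$ be a link directed into $v$, and let $e_1,e_2$ be the other two links, directed away from $v$. Define

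$$X_0(e)=\frac{\eta_e\mathbf 1\{e\text{ revealed}\}}{\epsilon},\qquad X_{k+1}(e)=\frac{x_v}{\Lambda}\sum_{e_i\text{ not hidden}}X_k(e_i).$$

In the free process, with $e$ not hidden when $k=0$,

$$\mathbb E[X_k(e)\mid\eta_e]=\eta_e,\qquad \mathbb EX_{k+1}^2\le\Lambda^{-1}\mathbb EX_k^2+2 .$$

Thus $\mathbb EX_\ell^2\le K_1:=1+2\Lambda/(\Lambda-1)$ once $\epsilon\Lambda^\ell\ge1$.

Let $y_e,y_e'$ be the values of $X_\ell/(2K_1)$ in the two directions of $e$, truncated to $[-1,1]$. Truncation changes $X_\ell$ by at most $X_\ell^2/(2K_1)$, so $\mathbb E[\eta_ey_e]\ge1/(4K_1)$. Given $\eta_e$, the two values are independent. By spin reversal symmetry their covariance is at least $c_1=(4K_1)^{-2}$, which does not depend on $\epsilon$.

Suppose an $(\ell,\kappa)$-free configuration exists, with $\kappa$ small. By Chebyshev's inequality, w.h.p. over the hiding and revealing, the empirical covariance of $(y_e,y'_e)$ over the hidden links exceeds $c_1/2$.

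Now condition instead on everything except the matching of the hidden half-links, which is uniform. W.h.p. there are at most $2^{4\epsilon n}$ assignments of the revealed spins. Each assignment fixes the value $y$ at every hidden half-link. The empirical covariance then has mean zero. By Azuma's inequality it exceeds $c_1/2$ with probability at most $e^{-c_2n}$, where $c_2$ depends only on $\delta$ and $c_1$. Choose $\epsilon$ with $4\epsilon\ln2<c_2$ and take a union bound. ∎

Let $2b>1$. We bound the weight of configurations that have $|m|\le\delta$ and are not $(\ell,\kappa)$-free. Draw the marks and half-link spins of all nodes independently from $\nu_1$, and match equal spins at random, as far as possible. By the counting behind (4), the mean weight in question is at most $e^{3nI(\delta)+o(n)}$ times the probability that this experiment is not $(\ell,\kappa)$-free.

The local limit of the experiment is the free process, so this probability is exponentially small by Azuma's inequality. For small $\delta$, Lemma 2 now shows that w.h.p. the whole set $|m|\le\delta$ has weight at most $e^{-cn}$. With Lemma 1(a), this proves the first claim of (iv).

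Next suppose that $2b>1$ and $q_n\to0$ along a subsequence. Let $\omega$ grow so slowly that $e^{K\omega}(q_n+1/n)\to0$ for every $K$. Then the overlap also vanishes for two samples of the cavity system taken in the same typical state. In particular, the mean spin of a random single node in that state tends to zero. Single nodes have positive density, since $p<9/16$.

By (7), this mean spin is $\tanh\sum_{i=1}^3\operatorname{artanh}(\sqrt t\,\xi_i(\alpha))+o(1)$. Given the system and the state, the three $\xi_i$ are asymptotically independent and identically distributed. If they did not tend to zero, then with positive probability all three would be bounded away from zero with the same sign. So $\xi_i\to0$, and any fixed number of cavity spins are asymptotically independent and fair.

Removing the depth-$\ell$ neighbourhoods of two random links leaves a cavity system with the same law, up to $o(1)$. These neighbourhoods therefore carry two independent copies of the free process. By Chebyshev's inequality a typical sample is $(\ell,\kappa)$-free, contrary to Lemma 2. Hence $\liminf q_n>0$ whenever $2b>1$.

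### Odd correlations

**Lemma 3.** *If the perturbed measure is $\varepsilon$-good and $h\le\varepsilon$, then on each side $r(\alpha):=\operatorname{av}\xi_i(\alpha)^2\le K\varepsilon^2$ with probability $1-o(1)$.*

*Proof.* Perform move (B), and let $\langle\cdot\rangle'_\alpha$ be the new Gibbs average in state $\alpha$. Then $\xi_1(\alpha)=\langle\eta_1/\tilde\psi\rangle'_\alpha/\langle1/\tilde\psi\rangle'_\alpha$, so

$$\xi_1(\alpha)^2\le K\big(\langle\eta_1/\psi_x\rangle'_\alpha\big)^2+Kh^2 .$$

Averaged over the nodes of one side, the square on the right is a two-sample mean of $\eta_1\eta_1'/(\psi_x(\eta)\psi_x(\eta'))$. This function has mean zero under $\nu_2$, so the average is at most $K\varepsilon^2+o(1)$.

The move changes $r$ by $o(1)$ and $G$ by a bounded factor, and the new node is uniform in the new system. For every Lipschitz $\phi\ge0$ it follows that

$$\mathbb E[\phi(r)r]=\mathbb E[\phi(r)\xi_1^2]\le K_0\varepsilon^2\,\mathbb E\phi(r)+o(1),$$

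with $K_0$ independent of $\phi$. Taking $\phi(r)=(r-2K_0\varepsilon^2)_+$ gives $\mathbb E\phi(r)\to0$. ∎

For a list of states $\alpha_1,\dots,\alpha_k$, define on each side

$$Q_k=\operatorname{av}\prod_{l=1}^k\xi_i(\alpha_l),\qquad P(\sigma)=\operatorname{av}\prod_{l=1}^k\frac{1+\sigma_l\xi_i(\alpha_l)}2,\qquad \Delta_k=\max_F\sum_\sigma F(\sigma)P(\sigma).$$

The maximum is over odd functions $F:\{\pm1\}^k\to[-1,1]$. The asymmetry $\Delta$ can only grow when the list is enlarged. For odd $k$ we have $|Q_k|\le\Delta_k$. By Fourier expansion, $\Delta_k$ is at most the sum of $|Q|$ over the sublists of odd length.

To close the estimates we need a larger family of laws for the states. A *tilt* of $G$ is obtained by choosing a fixed number of random cavities on each side, multiplying $G(\alpha)$ by $\prod_i(1+|\xi_i(\alpha)|)$ over these cavities, and normalizing. Each tilt has bounded density, so Lemma 3 and Eq. (6) remain valid for it with the same constants.

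Let $V_k$ be the supremum of $\limsup_n\mathbb E\Delta_k$ over both sides and all tilts, the $k$ states being drawn independently from the tilted law.

**Lemma 4.** *Suppose that $2b\le1$ and $2a\ne1$ at $t=t_0$. There are $\gamma$, $K$ and $\varepsilon_0>0$ with the following property. If $t$ is close to $t_0$, the perturbed measure is $\varepsilon$-good and $h\le\varepsilon\le\varepsilon_0$, then $V_k\le Khk^\gamma$ for all $k$.*

*Proof.* Put $\vartheta=(2+t)/3$, and fix $\gamma\ge1$ such that $2\vartheta^\gamma\le1/4$ near $t_0$. Let $A=\sup_kV_k/k^\gamma$, which is at most 1. We show that $A\le A/2+Kh$. Below, $G$ denotes any fixed tilt. Replacing $\tilde\psi$ by $\psi_x$ in $k$ draws from (6) costs $O(kh)$.

*Short lists.* Let $k$ be odd, and let $F$ be a Lipschitz function of $(Q_k^L,Q_k^R)$ with $|F|\le1$. By (6),

$$\mathbb E[FQ_k^L]=\mathbb E\,\frac{F\,x^k\prod_l(\xi_1+\xi_2)(\alpha_l)}{(1+xG(\xi_1\xi_2))^k}+O(kh)+o(1).$$

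Expand the product, and expand the denominator in powers of $x$, representing the $j$-th power by $j$ further states. After averaging over the two cavities, each term contains a product $Q^R_{i+j}Q^R_{k-i+j}$, in which exactly one index is odd.

The two terms with $j=0$ and $i\in\{0,k\}$ are linear in $Q_k^R$. In all the others the even factor is at most $K\varepsilon^2$ by Lemma 3, and the odd factor has mean modulus at most $A(k+j)^\gamma$. The series converges because $|x|\le t<1$. Therefore

$$\big|\mathbb E[FQ_k^L]-2\,\mathbb E[x^k]\,\mathbb E[FQ_k^R]\big|\le K_k(\varepsilon A+h)+o(1).\tag{8}$$

Let $F$ approximate the sign of $Q_k^L$, and then the sign of $Q_k^R$. Adding the mirror inequalities gives

$$\big|1-2|\mathbb Ex^k|\big|\,\big(\mathbb E|Q_k^L|+\mathbb E|Q_k^R|\big)\le K_k(\varepsilon A+h)+o(1).$$

The first factor stays away from zero near $t_0$. For $k=1$ this follows from $a>-1/3$ and $2a\neq1$. For $k\ge3$ it follows from $2|\mathbb Ex^k|\le2bt<1$. Summing over odd sublists, we get for every $k$

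$$V_k\le K_k(\varepsilon A+h).\tag{9}$$

*Long lists.* The maximum defining $\Delta_k^L$ is attained at $F(\sigma)=\operatorname{sgn}(P(\sigma)-P(-\sigma))$. Smooth the sign, removing the smoothing after $n\to\infty$. Move (A) gives

$$\mathbb E\Delta_k^L=\mathbb E\,\Phi(\xi_1,\xi_2)+O(kh)+o(1).$$

Here $\Phi$ is the mean of $F$ over $k$ independent pairs $(\alpha,\sigma)$ with law proportional to $G(\alpha)\psi_x(\xi_1,\xi_2,\sigma)$. Since $F$ is odd in $\sigma$, we have $\Phi(-\xi_1,-\xi_2)=-\Phi(\xi_1,\xi_2)$. Thus

$$2\Phi(\xi_1,\xi_2)=[\Phi(\xi_1,\xi_2)-\Phi(-\xi_1,\xi_2)]+[\Phi(-\xi_1,\xi_2)-\Phi(-\xi_1,-\xi_2)].$$

In each bracket one argument, $\xi$, changes sign, while the other, $\zeta$, is fixed. We shall generate the $k$ pairs by a procedure that usually consults $\xi$ fewer than $\vartheta k$ times.

For $s=\pm1$ write $\psi_x(s,\zeta,\sigma)/2=w_0+w_1$, where

$$w_0=\tfrac12\big(1+x\zeta\sigma-|x||\zeta+\sigma|\big),\qquad w_1=\tfrac12\big(xs(\zeta+\sigma)+|x||\zeta+\sigma|\big).$$

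Both are nonnegative, and their sums over $\sigma$ are $1-|x|$ and $|x|+xs\zeta$. In trial $i$, draw $\alpha_i$ from $G$ and $U_i$ uniformly from $[0,2]$, and put $\zeta_i=\zeta(\alpha_i)$.

- If $U_i<1-|x|$, the trial is *direct*. Output $\alpha_i$, with $\sigma$ drawn in proportion to $w_0$.
- If $1-|x|\le U_i<1+|x\zeta_i|$, the trial is a *query*. Draw a spin $s$ of mean $\xi(\alpha_i)$. If $U_i<1+xs\zeta_i$, output $\alpha_i$, with $\sigma$ drawn in proportion to $w_1$.
- In all other cases there is no output.

A trial outputs $(\alpha,\sigma)$ with probability $G(\alpha)\psi_x(\xi,\zeta,\sigma)/4$, so the outputs have the required law. The queried states are independent draws from $G$ tilted by $1+|\zeta|$, which is again a tilt.

Let $\tau$ be the index of the $k$-th direct trial. Let $B_1$ be the number of queries among the first $k$ trials with $U_i<1$. It is binomial with parameters $k$ and $|x|$. Let $B_2$ be the number of $i\le\tau$ with $|U_i-1|\le|\zeta_i|$.

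A query with $U_i<1-|x\zeta_i|$ always gives an output. Stop when these queries and the direct trials together number $k$, and keep the first $k$ outputs. This stopping time does not depend on $\xi$ and is at most $\tau$. By then at least $k-B_1$ trials were direct, so at most $B_1+B_2$ queries were made.

Condition on all $\alpha_i$ and $U_i$, and average over the cavity that supplies $\xi$. The bracket is then at most twice the asymmetry of the queried states. That asymmetry is at most

$$\Delta(\text{first }\lfloor\vartheta k\rfloor\text{ queried states})+\Big(\mathbf 1\Big\{B_1>\tfrac{1+2t}3k\Big\}+\frac{3B_2}{(1-t)k}\Big)\Delta(\alpha_1,\dots,\alpha_\tau),$$

where the trials are continued if necessary to define the first term. We bound the three contributions as $n\to\infty$.

The first has mean at most $A(\vartheta k)^\gamma$.

For the second, the $\alpha_i$ are independent of the $U_i$, and $\mathbb E\tau^j\le K_jk^j$. The Cauchy–Schwarz and Chebyshev inequalities give the bound $KAk^{\gamma-1/2}$.

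For the third, condition on $G$, $x$, the $\alpha_i$ and the set of direct trials. This fixes $\Delta(\alpha_1,\dots,\alpha_\tau)$, but not the cavity that supplies $\zeta$. By Lemma 3, the conditional mean of $B_2$ is at most $2\sum_{i\le\tau}\operatorname{av}|\xi(\alpha_i)|\le K\varepsilon\tau$. This contribution is therefore at most $K\varepsilon Ak^\gamma$.

The two brackets together give

$$V_k\le\big(2\vartheta^\gamma+Kk^{-1/2}+K\varepsilon\big)Ak^\gamma+Kkh.\tag{10}$$

Choose $k_0$ so large, and $\varepsilon_0$ so small, that the factor in parentheses is at most $1/2$ for $k>k_0$. Reduce $\varepsilon_0$ until $K_k\varepsilon_0\le1/2$ in (9) for all $k\le k_0$. Then $A\le A/2+Kh$. ∎

We now pass from cavities to ordinary nodes, under the hypotheses of Lemma 4. Let $u$ be an odd function of the three spins at a node, with $|u|\le1$. It may depend on the side and the mark. By (7), its mean at a random node is

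$$\mathbb E\frac{G(u\psi_x)}{G(\psi_x)}=\frac14\sum_{j\ge0}\mathbb E\Big[G(u\psi_x)\,G(1-\psi_x/4)^j\Big],\tag{11}$$

up to $O(h)+o(1)$. The multilinear extensions are evaluated at $(\xi_1,\xi_2,\xi_3)$.

The $j$-th term is the mean of a function of three independent spin vectors, each with the law $P$ for $j+1$ states. This function is bounded by $K(1-c)^j$ and is odd under their joint reversal. Reversing the vectors one at a time bounds the term by $K(1-c)^jV_{j+1}$. Hence

$$\limsup_n\frac1n\Big|\mathbb E\Big\langle\sum_vu_v\Big\rangle\Big|\le Kh.\tag{12}$$

### The spin glass

Let $C_*<C<9/34$, so that $2b=1$ and $2a<1$ at $T_x$. Multiply the weights by $\exp(h\sum_vu_v)$, and call the resulting partition function $Y_h$. For $T$ near $T_x$ and all small $h>0$, the measure is $\varepsilon_0$-good, so (12) holds.

By convexity in $h$, we have $\mathbb E\ln Y_h-\mathbb E\ln Y\le Kh^2n+o(n)$. This passes to the original backbone. By concentration, w.h.p. the unperturbed system satisfies

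$$\Big\langle\exp\Big(h\sum_vu_v\Big)\Big\rangle\le e^{Kh^2n+o(n)} .$$

Markov's inequality and spin reversal show that $|\sum_vu_v|\le2Khn$, except with exponentially small Gibbs probability. Since $h$ is arbitrarily small, $n^{-1}\sum_vu_v\to0$.

Take for $u_v$ the conditional mean of $\bar s_v$ given $\eta$ on one sublattice, and zero elsewhere. This completes the proof of (iv).

### The Néel phase

Let $2a>1\ge2b$. Lemma 1(b) gives $\liminf n^{-1}\mathbb E\ln Y\ge0$. Suppose that $n^{-1}\mathbb E\ln Y\to0$ along a subsequence. Multiply the weights by

$$\exp\big(3n(hm-\lambda m^2)\big),\qquad 2\lambda=\frac{2a-1}{2a+1},$$

where in the cavity system $3nm$ includes the cavity spins.

Pass to a further subsequence on which the perturbed values of $(3n)^{-1}\mathbb E\ln Y$ converge for all $h$. The limit is convex. Consider small $h>0$ at which it is differentiable, and call the derivative $m_h$. Then $m$ concentrates exponentially at $m_h$.

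The balanced configurations have weight at least $e^{-o(n)}$, while the total unperturbed weight is $e^{o(n)}$. Hence $hm_h-\lambda m_h^2\ge0$, that is, $0\le m_h\le h/\lambda$. By Lemma 1(b), the perturbed measure is $\varepsilon$-good, with $\varepsilon\to0$ as $h\to0$.

In move (B) we have $\rho=0$. In move (A) we have $\rho=h'\sigma$, where

$$h'=h-2\lambda m_h,\qquad|h'|\le h.\tag{13}$$

So Lemma 4 applies. Let $\mu^L,\mu^R$ be joint subsequential limits of $\mathbb EQ_1^L,\mathbb EQ_1^R$ without tilt.

By (6), the new cavity in move (A) has mean spin

$$\frac{y+\tanh h'}{1+y\tanh h'},\qquad y=\frac{xG(\xi_1+\xi_2)}{1+xG(\xi_1\xi_2)}.$$

Lemma 3 gives $\mathbb E|y|\le K\varepsilon$. The expansion leading to (8) gives $\mathbb Ey=2a\mu^R+O(\varepsilon h)$. Therefore

$$\mu^L=h'+2a\mu^R+o(h).\tag{14}$$

Next use (11) with $u=\eta_1$. There is no $O(h)$ error here, since $\rho=0$. We have $u\psi_x=\eta_1+x(\eta_2+\eta_3+\eta_1\eta_2\eta_3)$. The terms with $j>j_0$ contribute at most $Kh\sum_{j>j_0}(1-c)^j(j+1)^\gamma$.

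The remaining terms form a polynomial in the $Q$'s, and each monomial contains a factor with odd index. A monomial with a second nonconstant factor is $O(\varepsilon h)$, by Lemmas 3 and 4. Only the linear terms are left. Letting $h\to0$ and then $j_0\to\infty$, we find

$$m_h=(1+2a)\mu^R+o(h)=(1+2a)\mu^L+o(h).$$

With (14), this gives $h'=-2\lambda m_h+o(h)$, which contradicts (13).

Thus $\liminf n^{-1}\mathbb E\ln Y>0$. By Lemma 1(a), the set $|m|\le\delta$ then has vanishing Gibbs probability for some $\delta>0$. With (3), this proves (iii).

Finally, $\mathbb E\langle M^2\rangle\le K\sqrt{q_n}$ by the Cauchy–Schwarz inequality, so $\liminf q_n>0$ here too. Every $T<T_x$ satisfies either $2b>1$ or $2a>1\ge2b$. This proves (ii) and completes the proof of the theorem. ∎

## 3 Discussion

At $C=0$, Eq. (1) gives the Bethe value $2/\ln3$. For $C>0$, the approximation used in [1] takes the triangles into account only through the number of second neighbours. The exact solution shows what this misses. Relative to a single node, a triangle multiplies the transmitted correlation by $-g$, and $g$ never exceeds $1/3$. The sign works against Néel order, while the small modulus eventually removes the glass as well.

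At $C=1/3$ the Bethe formula predicts a spin glass below $T\approx0.76$, whereas the network has no transition. The approximation can therefore fail qualitatively even when the degree distribution has zero variance.

The theorem also corrects the suggestion that the transition is glassy for all $C>0.1$. At $C=0.14$ and $C=0.18$, the order that appears at $T_x$ is still antiferromagnetic. Among the simulated values, only $C=0.25$ passes directly from the paramagnet to the glass. The susceptibility maximum in [1] stops moving at about $C=0.18$, which is close to $C_*$.

Above $T_x$, Eq. (2) gives the specific heat

$$C_v=\beta^2\left[\frac{3(1-2C)}{2\cosh^2\beta}+\frac{48\,C\,e^{-2\beta}}{(3e^\beta+e^{-3\beta})^2}\right].$$

For $C\ge9/34$ this holds at all temperatures, so the maxima seen at $C=0.29$ and $C=0.33$ do not mark a transition. In this range, as $T\to0$, the energy per spin tends to $2C-\tfrac32$ and the entropy per spin tends to $C\ln3-(\tfrac12-C)\ln2$.

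Some questions about the ordered region remain open. The vanishing of the magnetizations is proved in an interval below $T_x$ whose width we have not estimated. We have not located the boundary between the two ordered phases, identified the order at $C=C_*$ itself, or determined the overlap distribution in the glass.
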